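\documentclass[11pt,fleqn]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\providecommand{\eqdef}{:=}
\newcommand{\EX}{\mathbb{E}}

\title{Optimal Metric Decompositions of Path-Separable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric is $\beta$-decomposable if, at every scale, it has a random partition into low-diameter clusters that splits small balls at a rate governed by $\beta$. Kamma and Krauthgamer proved that $n$-vertex $p$-path-separable graphs are $O(\ln(p\ln n))$-decomposable.

We remove the dependence on $n$. If every connected induced subgraph has a balanced separator made of $p$ shortest paths, then the graph is $O(\ln p)$-decomposable. The same holds if the graph itself has such a separator for every set of vertices that one wishes to split. The bound is optimal, and it applies to graphs with arbitrarily large clique minors. Some such hypothesis is necessary: when separators are required only along one recursive decomposition, we show that $\Theta(\ln(p\ln n))$ is the right answer, and we attain it with strong diameter.

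The main proof does not grow clusters around separators. It uses them to find a vertex ordering at each scale, and then shows that the padding parameter improves from one scale to the next.
\end{abstract}

\section{Introduction}\label{sec:intro}

Random partitions of a metric space into pieces of small diameter underlie many results on metric embeddings \cite{Bartal96,KLMN05}, multicommodity flows \cite{KPR93} and $0$-extension \cite{CKR04}. The quality of these results is usually set by one parameter, which measures how likely a small ball is to stay in one piece.

In a finite metric space $(V,d)$, write $B(x,\varrho)$ for the closed ball of radius $\varrho$ around $x$. The parts of a partition $\Pi$ of $V$ are called \emph{clusters}, and $\Pi(x)$ is the cluster of $x$. We use the following definition, as in \cite{AGGNT14,KK17}.

\begin{definition}\label{def:beta}
The space $(V,d)$ is \emph{$\beta$-decomposable} if for every $\Delta>0$ there is a random partition $\Pi$ of $V$ with two properties.
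\begin{enumerate}
\item[(a)] Diameter: every cluster has diameter at most $\Delta$.
\item[(b)] Padding: $\Pr[B(x,\gamma\Delta)\subseteq\Pi(x)]\ge 2^{-\beta\gamma}$ for all $x\in V$ and $0\le\gamma\le 1/100$.
\end{enumerate}
\end{definition}

A connected graph $G=(V,E,w)$ with non-negative edge lengths is $\beta$-decomposable if its shortest-path metric $d=d_G$ is. It is \emph{strongly} $\beta$-decomposable if, moreover, each cluster can be made to induce a subgraph of diameter at most $\Delta$.

Every $n$-point metric is $O(\ln n)$-decomposable, and expanders show that this is tight \cite{Bartal96}. For $K_h$-minor-free graphs, a sequence of works \cite{KPR93,FT03,AGGNT14} reduced $\beta$ to $O(h)$. Filtser et al.\ \cite{FFIKLMZ24} then obtained the optimal $O(\ln t)$ for treewidth $t$, and Conroy and Filtser \cite{CF25} obtained the optimal $O(\ln h)$ for $K_h$-minor-free graphs. Both proofs rely on tree decompositions with small bags, of vertices in the first case and of connected subgraphs in the second. We consider graphs for which only separators are given.

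\paragraph{Shortest-Path Separators.}
A \emph{$p$-path set} in a weighted graph $K$ is a vertex set $S=P_1\cup\dots\cup P_s$, where $P_j$ is a union of $p_j$ shortest paths of $K\setminus(P_1\cup\dots\cup P_{j-1})$ and $\sum_j p_j\le p$. A single vertex counts as a path. The components of $K\setminus S$ are the \emph{$S$-flaps}.

\begin{definition}[Abraham and Gavoille \cite{AG06}]\label{def:sep}
A graph $K$ is \emph{$p$-path-separable} if it has a $p$-path set $S$ such that every $S$-flap has at most $|V(K)|/2$ vertices and is itself $p$-path-separable.
\end{definition}

Abraham and Gavoille proved that $K_h$-minor-free graphs are $p$-path-separable for some $p=p(h)$. Kamma and Krauthgamer \cite{KK17} proved that every $p$-path-separable $n$-vertex graph is $O(\ln(p\ln n))$-decomposable. We know of no later improvement of this bound that does not assume an excluded minor.

\subsection{Main Results}

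\begin{theorem}\label{th:main}
Let $G=(V,E,w)$ be a connected weighted graph that satisfies at least one of the following conditions.
\begin{enumerate}
\item[(H1)] Every connected induced subgraph of $G$ is $p$-path-separable.
\item[(H2)] For every $W\subseteq V$ there is a $p$-path set $S$ in $G$ such that every $S$-flap contains at most $|W|/2$ vertices of $W$.
\end{enumerate}
Then $G$ is $O(\ln p)$-decomposable.
\end{theorem}

The bound is optimal, because an expander on $p$ vertices satisfies both conditions. Both conditions concern only the given edge lengths.

Condition (H1) holds for the families to which the theorem of \cite{KK17} is usually applied (planar, bounded-treewidth and minor-free graphs), since these are closed under subgraphs. It does not, however, exclude any minor. For example, take vertices $a_1,\dots,a_k$ with an edge of length $|i-j|$ between $a_i$ and $a_j$, and join each of $k$ further vertices to every $a_i$ by an edge of length $k$. In any induced subgraph the remaining $a_i$ form a shortest path, whose removal leaves isolated vertices. So (H1) holds with $p=1$, although the graph contains a $K_{k,k}$ in which every edge is a unique shortest path. Thus Theorem~\ref{th:main} does not follow by applying \cite{CF25} to $G$. In the other direction, our method also recovers the bound of \cite{CF25} (Proposition~\ref{p:minor}).

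One would like to prove $O(\ln p)$ from Definition~\ref{def:sep} alone. That statement is false, and the next theorem gives the correct bound. It also strengthens the theorem of \cite{KK17}, under the original hypothesis, to strong diameter.

\begin{theorem}\label{th:general}
\begin{enumerate}
\item[(a)] For all $1\le p\le n$ with $p\ln n$ large enough, some $p$-path-separable $n$-vertex graph is $\beta$-decomposable only for $\beta=\Omega(\ln(p\ln n))$.
\item[(b)] Every $p$-path-separable $n$-vertex graph is strongly $O(\ln(p\ln n))$-decomposable.
\end{enumerate}
\end{theorem}

The closest result to part (b) is by Dou et al.\ \cite{DGHSW24}. They consider graphs that are path-separable under all edge lengths, with polylogarithmic $p$, and construct strong-diameter partitions that cut an edge of length $\ell$ with probability $O(\ell\ln\ln n/\Delta)$. We do not know whether Theorem~\ref{th:main} holds with strong diameter. This appears to be open even for minor-free graphs, where the best strong bound is $O(h)$, for $\gamma=O(1/h)$ \cite{Fil19}.

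Krauthgamer, Lee, Mendel and Naor \cite{KLMN05} showed that a $\beta$-decomposable $n$-point metric embeds in Hilbert space with distortion $O(\sqrt{\beta\ln n})$, for $\beta\ge1$. This gives the following.

\begin{corollary}
An $n$-vertex graph satisfying (H1) or (H2) embeds in Hilbert space with distortion $O(\sqrt{\ln p\cdot\ln n})$.
\end{corollary}

\subsection{Techniques}

\paragraph{Ordering the Vertices.}
In \cite{KK17}, clusters are grown around the separators, and a vertex can be reached from each of the $\log n$ levels of the recursion. We instead order the vertices so that no vertex has many short, mutually distant paths to earlier vertices. This is a metric version of the admissibility of sparse graphs \cite{Dvorak13}. As in the neighborhood covers of \cite{GKS17}, we then map every vertex to the earliest vertex near it. Metric versions of other notions from sparsity theory were studied in \cite{BP25,FLMPP26}.

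\paragraph{Improving from Scale to Scale.}
The image of a ball under this map need not be a small set. It is, however, covered by $M=p^{O(1)}$ much smaller balls. We therefore pull back a decomposition from half the scale, which only has to pad these smaller balls. The ball-carving method of \cite{CKR04}, analyzed as in \cite{MN07}, turns the result into a decomposition with parameter $O(\ln M)+\frac25\beta$, where $\beta$ is the parameter at half the scale. Hence $\beta=O(\ln M)$ at all scales. This step plays the role of the reduction from sparse covers to decompositions in \cite{CF25}.

\paragraph{From Separators to Orderings.}
A shortest path can meet a connected subgraph of small diameter only along a short stretch. Combining this with ball growing, in the spirit of \cite{PRS94}, gives separators consisting of sublinearly many small balls. (Separators of this kind were found for fat-minor-free graphs in \cite{BLPP26}.) We then adapt the classical argument that sublinear separators force sparsity \cite{LRT79}. Under (H1) there is one more difficulty: the given separators balance all vertices, including those that merely subdivide a path. A threshold argument handles this.

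\subsection{Preliminaries}
Induced subgraphs inherit their edge lengths. Distances and balls refer to $G$ unless a subscript says otherwise, and paths are identified with their vertex sets. We write $\log$ for $\log_2$, and logarithms inside asymptotic bounds are taken to be at least $1$. We do not optimize constants or consider running time.

\paragraph{Nets on Paths.}
Given a path of length $\ell$ and $\sigma>0$, select its first vertex, and then repeatedly select the first vertex lying more than $\sigma$ beyond the last selected one. We call the selected set the \emph{$\sigma$-net} of the path. It has at most $\ell/\sigma+1$ vertices, and every vertex of the path is within distance $\sigma$ of it.

\section{Decompositions Independent of the Number of Vertices}\label{sec:main}

This section proves Theorem~\ref{th:main}. Fix the constant $L\eqdef1202$.

\begin{definition}\label{def:fan}
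Let $\delta>0$, $z\in V$ and $F\subseteq V$. A \emph{$\delta$-fan from $z$ to $F$} is a set of paths, each of length at most $L\delta$ and leading from $z$ to a vertex of $F$, such that any two of them, $Q$ and $Q'$, satisfy:
\begin{enumerate}
\item[(F1)] $d(u,u')>\delta$ for all $u\in Q\setminus B(z,3\delta)$ and $u'\in Q'\setminus B(z,3\delta)$;
\item[(F2)] the last vertices of $Q$ and $Q'$ are at distance greater than $20\delta$.
\end{enumerate}
The graph $G$ is \emph{$D$-admissible} if for every $\delta>0$ and every nonempty $F\subseteq V$ there is $z\in F$ such that every $\delta$-fan from $z$ to $F$ has fewer than $D$ paths.
\end{definition}

Theorem~\ref{th:main} is the combination of the next two statements.

\begin{theorem}\label{th:admToDec}
Every $D$-admissible graph, $D\ge2$, is $O(\ln D)$-decomposable.
\end{theorem}

\begin{theorem}\label{th:sepToAdm}
Every graph satisfying (H1) or (H2) is $O(p^4)$-admissible.
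\end{theorem}

\subsection{From Admissibility to Decompositions}

Theorem~\ref{th:admToDec} follows at once from two lemmas.

\begin{lemma}\label{l:map}
Let $G$ be $D$-admissible, $D\ge2$. There is $M=D^{O(1)}$ such that for every $r>0$ some map $f:V\to V$ has the following properties:
\begin{enumerate}
\item[(i)] $d(y,f(y))\le2r$ for every $y\in V$;
\item[(ii)] for every $x\in V$, the set $f(B(x,r))$ is covered by $M$ balls of radius $r/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta\eqdef r/400$. Order $V$ from last to first, each time applying Definition~\ref{def:fan} to the set of vertices not yet placed. Let $F_z$ consist of $z$ and all vertices before it. Then every $\delta$-fan from $z$ to $F_z$ has fewer than $D$ paths. Define $f(y)$ to be the earliest vertex of $B(y,2r)$. Property (i) is clear.

For each $z$ fix an inclusion-maximal $\delta$-fan from $z$ to $F_z$. Let $Y(z)$ be the set of last vertices of its paths, and let $X(z)$ be the union of their $\delta$-nets. Thus $|Y(z)|\le D$ and $|X(z)|\le D(L+1)$. By maximality, every path $P$ of length at most $L\delta$ from $z$ to a vertex $t\in F_z$ satisfies
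\begin{equation}\label{eq:max}
d(t,Y(z))\le20\delta,\quad\text{or some } u\in P \text{ has } d(u,z)>3\delta \text{ and } d(u,X(z))\le2\delta .
\end{equation}

Fix $x$, and let $Z_0\eqdef\{x\}$ and $Z_{k+1}\eqdef\bigcup_{z\in Z_k}X(z)$. The set
\[
Z\eqdef\bigcup_{k\le1200}\ \bigcup_{z\in Z_k}\big(\{z\}\cup Y(z)\big)
\]
has size $D^{O(1)}$. It suffices to show that $t\eqdef f(y)$ is within $20\delta=r/20$ of $Z$ for every $y\in B(x,r)$.

Let $\Gamma$ be the walk that follows a shortest path from $x$ to $y$ and then a shortest path from $y$ to $t$. Its length is at most $3r=1200\delta$. We construct $z_k\in Z_k$ and $u_k$ on $\Gamma$ with $d(z_k,u_k)\le2\delta$, starting from $z_0=u_0=x$. Given $z_k$ and $u_k$, there are two cases.

Suppose $z_k\notin B(y,2r)$. Then $d(y,u_k)>2r-2\delta>r$, so $u_k$ lies on the shortest path from $y$ to $t$, and $d(u_k,t)<2\delta$. Hence $d(z_k,t)\le4\delta$, and we stop.

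Suppose $z_k\in B(y,2r)$. Then $t\in F_{z_k}$ by the definition of $f$. Consider the walk that follows a shortest path from $z_k$ to $u_k$ and then the rest of $\Gamma$. It contains a path $P$ from $z_k$ to $t$ of length at most $L\delta$. If the first alternative of \eqref{eq:max} holds for $P$, we stop. Otherwise we obtain $u_{k+1}\in P$ with $d(u_{k+1},z_k)>3\delta$, and $z_{k+1}\in X(z_k)$ within $2\delta$ of $u_{k+1}$. The initial path from $z_k$ to $u_k$ lies in $B(z_k,2\delta)$. So $u_{k+1}$ lies on $\Gamma$ after $u_k$, and $d(u_k,u_{k+1})>\delta$.

Each step advances by more than $\delta$ along $\Gamma$. The process therefore stops with $k\le1200$, and then $d(t,Z)\le20\delta$.
\end{proof}

\begin{lemma}\label{l:scale}
Let $M\ge2$. If a finite metric space has, for every $r>0$, a map satisfying (i) and (ii), then it is $\beta$-decomposable with $\beta=80\log M$.
\end{lemma}

\begin{proof}
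Call $\Delta$ \emph{good} if Definition~\ref{def:beta} can be met at $\Delta$ with this $\beta$. Every $\Delta$ below the smallest positive distance is good: cluster together the points at distance zero. It remains to show that $\Delta$ is good whenever $\Delta/2$ is.

Let $r\eqdef\Delta/12$, let $f$ be the map for $r$, and let $n\eqdef|V|$. Define a random set $X$ as follows. Draw a partition $\Pi'$ witnessing that $\Delta/2$ is good, and extend its list of clusters with empty sets to length $n$. Pick a uniformly random entry $S$ of the list, and put
\[
X\eqdef\{y\in V: B(f(y),r/20)\subseteq S\}.
\]
By (i), $X$ has diameter at most $\Delta/2+4r$.

Fix $x\in V$, and let $\varphi(t)\eqdef\Pr[X\cap B(x,t)\ne\emptyset]$. This function is nondecreasing. We claim that
\begin{equation}\label{eq:phi}
\varphi(0)\ge 2^{-\beta/120}/n\qquad\text{and}\qquad\varphi(r)\le M/n .
\end{equation}
The first bound is the padding of $\Pi'$ at $f(x)$, since $r/20=\frac1{120}\cdot\frac\Delta2$. For the second, suppose $y\in X\cap B(x,r)$. Then $f(y)$ is within $r/20$ of one of the $M$ centers given by (ii), and this center belongs to $S$. For each $\Pi'$, at most $M$ clusters contain such a center.

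Now draw independent copies $X_1,X_2,\dots$ of $X$, and independently one radius $R$ uniform in $[r/4,3r/4]$. Assign each $v\in V$ to the first index $j$ with $d(v,X_j)\le R$. By \eqref{eq:phi}, such an index exists almost surely. The resulting partition $\Pi$ has clusters of diameter at most $\Delta/2+4r+3r/2<\Delta$.

Let $\varrho\eqdef\gamma\Delta$ with $\gamma\le1/100$, so that $\varrho\le r/4$. Consider the first $j$ with $d(x,X_j)\le R+\varrho$. No earlier index takes a point of $B(x,\varrho)$. If $d(x,X_j)\le R-\varrho$, then $j$ takes the whole ball. Given $R$, this happens with probability $\varphi(R-\varrho)/\varphi(R+\varrho)$. By Jensen's inequality and \eqref{eq:phi},
\begin{align*}
\log\Pr[B(x,\varrho)\subseteq\Pi(x)]
&\ge\frac2r\int_{r/4}^{3r/4}\big(\log\varphi(t-\varrho)-\log\varphi(t+\varrho)\big)\,dt\\
&=\frac2r\Big(\int_{r/4-\varrho}^{r/4+\varrho}\log\varphi(t)\,dt-\int_{3r/4-\varrho}^{3r/4+\varrho}\log\varphi(t)\,dt\Big)\\
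&\ge-\frac{4\varrho}{r}\log\frac{\varphi(r)}{\varphi(0)}
\ \ge\ -48\gamma\Big(\log M+\frac{\beta}{120}\Big)\ =\ -\beta\gamma .\qedhere
\end{align*}
\end{proof}

\subsection{From Separators to Admissibility}

We now prove Theorem~\ref{th:sepToAdm}. Conditions (H1) and (H2) are unaffected by scaling the lengths, so it is enough to treat $\delta=1$.

Given $0<\sigma\le1$, say that $Z\subseteq V$ \emph{hits} $B\subseteq V$ if $d(Z,B)\le\sigma$. An \emph{$R$-bramble} is a family of pairwise intersecting vertex sets, each inducing a connected subgraph of diameter at most $R$.

\begin{lemma}\label{l:bramble}
Let $\mathcal B$ be an $R$-bramble, and let $b\eqdef p(2R/\sigma+1)$.
\begin{enumerate}
\item[(a)] Suppose the members of $\mathcal B$ lie in an induced subgraph $K$, and $S$ is a $p$-path set in $K$. Then there is a set $Z$ of at most $b$ vertices such that the members not hit by $Z$ all lie in one $S$-flap of $K$.
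\item[(b)] Suppose (H1) holds, and the members of $\mathcal B$ are subsets of a set $U$, each of size greater than $|U|/2^k$. Then some set of at most $kb$ vertices hits every member.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Go through the paths of $S$ in order, adding vertices to $Z$ so that the members not yet hit avoid all paths handled so far. Let $P$ be the next path, a shortest path of $K_j\eqdef K\setminus(P_1\cup\dots\cup P_{j-1})$. The members not yet hit lie in $K_j$ and intersect pairwise. So any two vertices of their union are at distance at most $2R$ in $K_j$. Hence this union meets $P$ only within a subpath of length at most $2R$. Add the $\sigma$-net of this subpath to $Z$. At the end, the members not hit avoid $S$. Being connected and pairwise intersecting, they lie in one flap.

(b) All members lie in one component of $G[U]$. Apply (a) to this component and its separator from Definition~\ref{def:sep}, and repeat inside the flap that contains the members not yet hit. After $k$ rounds these members lie in a set of size at most $|U|/2^k$, so there are none.
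\end{proof}

A \emph{routed graph} is a multigraph $H$ on a set $N\subseteq V$ of \emph{nodes}, in which each edge $e$ has a \emph{route} $Q_e$. The route is a path in $G$ of length at most $L'\eqdef L+9$ between the two ends of $e$. Routes may overlap arbitrarily. For $Z\subseteq V$, let $H_Z$ be obtained from $H$ by deleting the edges whose routes are hit by $Z$.

\begin{lemma}\label{l:routed}
Assume (H1) or (H2). Let $H$ be a routed graph with $m\ge2$ nodes and at most $2m^2$ edges. There is $Z\subseteq V$ with $|Z|=O(p\sqrt m\,\ln^2m/\sigma)$ such that every component of $H_Z$ has at most $m/2$ nodes.
\end{lemma}

\begin{proof}
Let $\ell\eqdef\lceil2\sqrt m\ln m\rceil$. A \emph{giant} is a subtree $T$ of $H$ with more than $m/2$ nodes, all within $\ell$ edges of a center in $T$. Let $\widehat T$ be the union of its routes. Any two giants share a node, so the sets $\widehat T$ form a $2\ell L'$-bramble. We first find a set of $O(p\ell\ln m/\sigma)$ vertices that hits every $\widehat T$.

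Under (H2), take the set $S$ given for $W=N$, and apply Lemma~\ref{l:bramble}(a) with $K=G$. No flap contains more than $m/2$ nodes, so every $\widehat T$ is hit.

Under (H1), put $R\eqdef6\ell L'$, $k\eqdef\lceil\log(4m^2)\rceil+1$ and $s\eqdef kp(2R/\sigma+1)$. Define the \emph{load} of an edge as the number of vertices on its route, and the load of a giant as the largest load of its edges. If $s$ vertices can hit every $\widehat T$, we are done. Otherwise let $q$ be the least integer such that the giants of load at most $q$ cannot all be hit by $s$ vertices. Then some $Z_1$ with $|Z_1|\le s$ hits all giants of load less than $q$.

Let $U$ consist of the first $q$ and the last $q$ vertices of every route, so $|U|\le4m^2q$. Take a giant $T$ of load at most $q$ and a giant $T'$ of load at least $q$. Starting at a common node, walk in $T'$ until first reaching an edge $e$ of load at least $q$. Let $B(T,T')$ be the union of three sets:
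\begin{itemize}
\item $\widehat T$;
\item the routes of the edges traversed before $e$;
\item the first $q$ vertices of $Q_e$, counted from the end at which we arrive.
\end{itemize}
Then
\[
\widehat T\subseteq B(T,T')\subseteq U\cap(\widehat T\cup\widehat{T'})\qquad\text{and}\qquad|B(T,T')|\ge q>|U|/2^k .
\]
Every vertex of $B(T,T')$ is joined within this set to the center of $T$ by a path of length at most $3\ell L'$. So these sets form an $R$-bramble, and by Lemma~\ref{l:bramble}(b) some $Z_2$ with $|Z_2|\le s$ hits all of them. By the choice of $q$, there is a giant $T$ of load at most $q$ that $Z_2$ does not hit. For every $T'$ of load at least $q$, the set $Z_2$ hits $B(T,T')$, and hence hits $\widehat{T'}$. Thus $Z_1\cup Z_2$ hits every giant.

In both cases we have a set $Z'$ of size $O(p\ell\ln m/\sigma)$ such that $H_{Z'}$ contains no giant. We finish by growing balls in $H_{Z'}$. Pick a remaining node, and let $N_j$ be the set of nodes within $j$ edges of it in the remaining graph. For some $j\le\ell$ we have $|N_{j+1}|\le(1+m^{-1/2})|N_j|$, because $(1+m^{-1/2})^{\ell}\ge m$. Put $N_{j+1}\setminus N_j$ into a set $Z''$, remove $N_{j+1}$, and repeat. In total $|Z''|\le\sqrt m$. Each inner set $N_j$ has at most $m/2$ nodes, since otherwise its breadth-first tree would be a giant. For $Z\eqdef Z'\cup Z''$, the nodes of $Z''$ are isolated in $H_Z$, and every other component lies in an inner set.
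\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sepToAdm}]
Let $D\eqdef Cp^4$ for a large absolute integer $C$. Suppose, for contradiction, that $F\ne\emptyset$ and every $z\in F$ has a $1$-fan of $D$ paths to $F$. Let $A$ be a maximal subset of $F$ with pairwise distances greater than $8$.

For each $a\in A$ fix such a fan. Extend each of its paths $Q$ by a shortest path $Q^+$ from its last vertex to $A$; the path $Q^+$ has length at most $8$. We call the resulting walk a \emph{leg} of $a$, and we call $(Q\setminus B(a,3))\cup Q^+$ its \emph{outer part}. By (F1), the sets $Q\setminus B(a,3)$ of different legs of $a$ are more than $1$ apart. By (F2), their extensions are more than $4$ apart. Therefore $|A|\ge D$, and
\begin{equation}\label{eq:two}
\text{each vertex is within distance $1/2$ of the outer parts of at most two legs of $a$.}
\end{equation}

A \emph{configuration} is a pair $(X,N)$ with $N\subseteq V$, $X\subseteq A\cap N$ and $m\eqdef|N|\ge2^{10}$, such that for every leg of every $a\in X$, some vertex of $N$ is within distance $m^{-1/10}$ of the outer part. Note that $m^{-1/10}\le1/2$. We prove by induction on $m$ that every configuration satisfies
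\begin{equation}\label{eq:def}
|N\setminus X|\ge m^{9/10}.
\end{equation}
This gives the contradiction, because $(A,A)$ is a configuration.

If $X=\emptyset$, then \eqref{eq:def} is trivial. Otherwise $m\ge D/2$ by \eqref{eq:two}. We build a routed graph $H$ on $N$. For each $a\in X$ and each leg of $a$, choose $v\in N$ within $m^{-1/10}$ of the outer part. If $v\ne a$, add an edge $av$. Its route is a path contained in the following walk: follow the leg to a vertex of the outer part nearest to $v$, and then take a shortest path to $v$. The route has length at most $L'$, and
\begin{equation}\label{eq:route}
\text{each vertex of the route lies in $B(a,3)$ or within $m^{-1/10}$ of the outer part.}
\end{equation}
By \eqref{eq:two}, $H$ has at most $2m^2$ edges. Apply Lemma~\ref{l:routed} with $\sigma\eqdef m^{-1/10}/50$. Since $m\ge Cp^4/2$ and $C$ is large, the resulting set satisfies
\[
|Z|=O(p\,m^{6/10}\ln^2m)\le m^{9/10}/50 .
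\]

The components of $H_Z$ have at most $m/2$ nodes each. So we can group them into a partition $N=N_1\cup N_2$ with $m/3\le|N_i|\le2m/3$. Let $X_0\eqdef\{a\in X: d(a,Z)\le3+\sigma\}$. The points of $A$ are more than $8$ apart, so $|X_0|\le|Z|$. For $i=1,2$ put
\[
N_i'\eqdef N_i\cup Z,\qquad X_i'\eqdef(X\cap N_i)\setminus X_0,\qquad m_i\eqdef|N_i'| .
\]
Then $2^{10}\le m/3\le m_i\le3m/4$. As $(4/3)^{1/10}>1.02$, we get $m_i^{-1/10}\ge m^{-1/10}+\sigma$.

We check that $(X_i',N_i')$ is a configuration. Take $a\in X_i'$, a leg of $a$, and the vertex $v$ chosen for this leg. If $v=a$, or if the edge of this leg survives in $H_Z$, then $v\in N_i$, and $v$ is close enough to the outer part. Otherwise some $z\in Z$ is within $\sigma$ of a vertex of the route. That vertex is outside $B(a,3)$, because $a\notin X_0$. By \eqref{eq:route}, $z$ is within $m^{-1/10}+\sigma\le m_i^{-1/10}$ of the outer part, as required.

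Finally, $N_i'\setminus X_i'\subseteq(N_i\setminus X)\cup(X_0\cap N_i)\cup Z$. By the induction hypothesis and concavity,
\[
|N\setminus X|+3|Z|\ \ge\ m_1^{9/10}+m_2^{9/10}\ \ge\ \big((1/3)^{9/10}+(2/3)^{9/10}\big)m^{9/10}\ \ge\ 1.06\,m^{9/10}.
\]
Since $3|Z|\le0.06\,m^{9/10}$, inequality \eqref{eq:def} follows.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\paragraph{Minor-Free Graphs.}
The next proposition, combined with Theorem~\ref{th:admToDec}, gives another proof of the $O(\ln h)$ bound of \cite{CF25}. It needs no estimate on $p(h)$.

\begin{proposition}\label{p:minor}
Every connected weighted $K_h$-minor-free graph is $O(h^2)$-admissible.
\end{proposition}

\begin{proof}
We use the cop decomposition of \cite{AGGNT14} with zero radii, which partitions $V$ into parts $X_1,X_2,\dots$ as follows. Take a component $G_i$ of $G\setminus(X_1\cup\dots\cup X_{i-1})$ and a vertex in it. Let $X_i$ consist of this vertex and of shortest paths in $G_i$ from it to a neighbor of each earlier part adjacent to $G_i$. Those earlier parts are connected and pairwise adjacent, so there are at most $h-2$ of them.

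Scale so that $\delta=1$, and let $\iota(v)$ be the least index of a part meeting $B(v,3)$. Given $F\ne\emptyset$, choose $z\in F$ maximizing $i\eqdef\iota(z)$. Then $B(z,3)\subseteq G_i$. Let $J$ consist of $i$ and the indices of the earlier parts adjacent to $G_i$. Note that $G_i\subseteq G_j$ for all $j\in J$.

Given a fan from $z$ to $F$, we mark one vertex for each of its paths. If the path leaves $G_i$, mark its first vertex outside $G_i$. By (F1), these marks are more than $1$ apart. If the path stays in $G_i$, its last vertex $z'$ has $\iota(z')\le i$. Follow a path of length at most $3$ from $z'$ to a part of index at most $i$, and mark its first vertex that is in $X_i$ or outside $G_i$. By (F2), these marks are more than $14$ apart.

Each mark lies in some $X_j$ with $j\in J$, at distance at most $L+3$ from $z$ in $G_j$. A shortest path of $G_j$ contains $O(L)$ such marks of either kind. The parts $X_j$, $j\in J$, consist of at most $h^2$ such paths in total, so the fan has $O(h^2)$ paths.
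\end{proof}

\section{Decomposing General Path-Separable Graphs}\label{sec:general}

This section proves Theorem~\ref{th:general}.

\subsection{The Lower Bound}

For all large $k$ there is a connected $k$-vertex graph $H_k$, an expander with unit lengths, that is $\beta$-decomposable only for $\beta=\Omega(\ln k)$ \cite{Bartal96}. Attaching leaves does not change the distances in $H_k$, and a decomposition restricts to any subset of the space. So it suffices to extend $H_k$ by leaves to a $p$-path-separable $n$-vertex graph, for $k\eqdef\max\{p,\lfloor\log n\rfloor\}$.

If $k=p$, attach $n-p$ leaves anywhere. The vertex set of $H_k$ is a $p$-path set whose flaps are single vertices.

Otherwise $k=\lfloor\log n\rfloor$. List the vertices of $H_k$ as $v_1,\dots,v_k$ in reverse breadth-first order, so that every suffix induces a connected subgraph. For $i<k$, attach $2^{k-i-1}-1$ leaves to $v_i$. Let $G_i$ be induced by $v_i,\dots,v_k$ and their leaves. By downward induction, $G_i$ has $2^{k-i}$ vertices. For $i<k$, removing $v_i$ from $G_i$ leaves $G_{i+1}$ and isolated vertices. Hence $G_1$ is $1$-path-separable. It remains so when we attach further leaves to $v_1$ to reach $n$ vertices. This proves Theorem~\ref{th:general}(a).

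\subsection{Strong Diameter}

We first carve pieces around short stretches of the separator paths, along the lines of \cite{KK17,AGGNT14}. We then split each piece using random shifts, as in \cite{MPX13,Fil19}. A path may be broken by earlier pieces, so the number of centers in the second stage is random, and we bound it in expectation.

Fix $\Delta$, and let $r\eqdef\Delta/6$. Fix also a ball $B\eqdef B(x,\varrho)$, where $\varrho=\gamma\Delta$ and $\gamma\le1/100$.

\paragraph{Truncated Exponential Radii.}
For an integer $m\ge1$, let $\mathcal D_m$ be the distribution on $[0,r]$ with density proportional to $e^{-\lambda t}$, where $\lambda\eqdef2\ln(2m)/r$. Put $\theta_m\eqdef e^{-2\lambda\varrho}=(2m)^{-24\gamma}$. For $R\sim\mathcal D_m$ and every $t$,
\begin{equation}\label{eq:texp}
\Pr[R>t+2\varrho]\ \ge\ \theta_m\Pr[R\ge t]-\theta_m(1-\theta_m)/m .
\end{equation}
To see this, let $g(t)\eqdef(e^{-\lambda t}-e^{-\lambda r})/(1-e^{-\lambda r})$. For $0\le t\le r$ we have $\Pr[R\ge t]=g(t)$, and the left side of \eqref{eq:texp} is at least
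\[
g(t+2\varrho)=\theta_mg(t)-(1-\theta_m)/(4m^2-1).
\]
Now use $1/(4m^2-1)\le1/(2m^2)\le\theta_m/m$. The case $t<0$ follows from $t=0$, and the case $t>r$ is trivial.

\paragraph{Carving Pieces.}
Unfold the recursion of Definition~\ref{def:sep} into a list of individual paths $Q_1,Q_2,\dots$, placing the paths of each separator, in order, before those of its flaps. Let $G_i$ be the induced subgraph in which $Q_i$ is required to be a shortest path. The list has three properties:
\begin{itemize}
\item the paths cover $V$;
\item each vertex lies in at most $k\eqdef p(\lfloor\log n\rfloor+1)$ of the graphs $G_i$;
\item a connected set that meets $Q_i$ and avoids $Q_1,\dots,Q_{i-1}$ lies in $G_i$.
\end{itemize}

Cut each $Q_i$ just before each vertex of its $r$-net. This yields subpaths of length at most $r$, which we call \emph{windows}. Let $m\eqdef5k$, and process the windows in order. When window $I$ is reached, let $U$ be the set of vertices not yet removed. Draw $R_I\sim\mathcal D_m$ independently, and remove the \emph{piece}
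\[
C_I\eqdef\{v\in U: d_{G[U]}(v,I\cap U)\le R_I\}.
\]
The nonempty pieces partition $V$.

Let $\mathcal I$ be the set of windows $I$, of any path $Q_i$, such that $x\in G_i$ and $d_{G_i}(x,I)\le2r$. Since $Q_i$ is a shortest path in $G_i$, the first vertices of its windows in $\mathcal I$ lie on a subpath of length at most $5r$. They are more than $r$ apart, so $|\mathcal I|\le5k=m$. By the third property, the first piece that meets $B$ belongs to a window in $\mathcal I$.

Condition on the history before $I$, and suppose $B\subseteq U$. With $t\eqdef d_{G[U]}(B,I\cap U)$, the piece $C_I$ meets $B$ exactly when $R_I\ge t$, and it contains $B$ if $R_I>t+2\varrho$. Let $\mathcal E$ be the event that $B$ lies in one piece. Exactly one piece is the first to meet $B$, so summing \eqref{eq:texp} over $I\in\mathcal I$ gives
\begin{equation}\label{eq:piece}
\Pr[\mathcal E]\ \ge\ \theta_m-\theta_m(1-\theta_m)\ =\ (2m)^{-48\gamma}.
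\end{equation}

The bound \eqref{eq:piece} holds for every ball of radius at most $\Delta/100$. Hence an edge of length $\ell$ has its ends in different pieces with probability $O(\ell\ln m/\Delta)$; for $\ell>\Delta/100$ this is trivial. Let $m_I$ be the number of maximal subpaths of $I$ that lie in $U$ when $I$ is processed. Each of them after the first is preceded by an edge of $I$ whose ends lie in different pieces. Therefore $\EX[m_I]=O(\ln m)$.

\paragraph{Splitting the Pieces.}
In a nonempty piece $C=C_I$, choose one center on each of the $m_I$ subpaths. Every vertex of $C$ is within $2r$ of a center in $G[C]$. Give each center $c$ an independent shift $R_c\sim\mathcal D_{m_I}$, and assign $v\in C$ to the center that maximizes $R_c-d_{G[C]}(c,v)$. Ties have probability zero. If $v$ is assigned to $c$, then $d_{G[C]}(c,v)\le3r$, and every vertex on a shortest path from $c$ to $v$ in $G[C]$ is also assigned to $c$. So each cluster of the final partition $\Pi$ induces a subgraph of diameter at most $6r=\Delta$.

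Suppose $B\subseteq C_I$, and fix a center $c$ and all the other shifts. There is a threshold $t$ such that, ignoring ties, $c$ takes $x$ exactly when $R_c\ge t$. Moreover $c$ takes all of $B$ if $R_c>t+2\varrho$. Summing \eqref{eq:texp} over the $m_I$ centers, we find that $B$ stays whole with probability at least $(2m_I)^{-48\gamma}$.

Let $m^*\eqdef\sum_{I\in\mathcal I}m_I$, so that $\EX[m^*]=O(m\ln m)$. By Jensen's inequality conditioned on $\mathcal E$, and by \eqref{eq:piece},
\[
\Pr[B\subseteq\Pi(x)]\ \ge\ \EX\big[\mathbf 1_{\mathcal E}\,(2m^*)^{-48\gamma}\big]\ \ge\ \Pr[\mathcal E]\Big(\frac{2\,\EX[m^*]}{\Pr[\mathcal E]}\Big)^{-48\gamma}\ \ge\ m^{-O(\gamma)} .
\]
Since $m=O(p\ln n)$, this proves Theorem~\ref{th:general}(b).

\end{document}
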